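\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\Mb}{\overline M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ct}{c_{\mathrm{top}}}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\N}{\mathsf N}

\title{Plane curves with many cusps: Legendrians, rationals, elliptics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In [R], Ran counted the rational and the elliptic plane curves of degree $d$ with at most one cusp. We shall count those with any number $k$ of cusps, for every $d$, and under any mixture of point and tangency conditions.

A curve of degree $d$ and genus $g$ with nodes and $k$ cusps has class $d^*=2d+2g-2-k$, so we prescribe the class in place of $k$. Put $a=d+d^*$. For $g\le1$ and $i+j+2l=a+1-g$, let $N^g_{d,d^*}(i,j,l)$ be the number of irreducible complex plane curves of geometric genus $g$, degree $d$ and class $d^*$ which pass through $i$ general points, touch $j$ general lines, and touch $l$ further general lines at assigned general points. By [DH, Theorem 1.2] these curves have only nodes and ordinary cusps. The number of $k$-cuspidal curves through $3d+g-1-k$ points is therefore $N^g_{d,2d+2g-2-k}(3d+g-1-k,0,0)$.

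Let $I\subset\PP^2\times\check\PP^2$ be the incidence variety, $h,\check h$ its hyperplane classes, and $L=h+\check h$. Write $t=t_0+t_1h+t_2\check h+uh^2+v\check h^2+w[pt]\in H^*(I)$ and
\[
P^g(t)=\sum N^g_{d,d^*}(i,j,l)\,e^{dt_1+d^*t_2}\frac{u^iv^jw^l}{i!\,j!\,l!}.
\]
In $P^0$ we include lines and, dually, points. They contribute
\[
\Lambda=e^{t_1}(u^2/2+w)+e^{t_2}(v^2/2+w).
\]
For a series $\Phi$, subscripts denote directional derivatives, the directions themselves not being differentiated. Define $\nabla\Phi\in H^*(I)$ by $\int_I\gamma\,\nabla\Phi=\Phi_\gamma$, and the operator $\Phi''$ by $\Phi''\gamma=\nabla\Phi_\gamma$. Let $T$ be the Legendre transform of $P^0$:
\[
T(t)=P^0(\tau)-\tfrac12\int s^2,\qquad \tau=t+s,\qquad s=\nabla P^0(\tau)=\nabla T(t).
\]
Each of $T$ and $P^0$ determines the other, by induction on $a$.

\begin{theorem}
{\rm(i)} For $\alpha,\alpha',\gamma,\gamma'\in H^*(I)$, the expression
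\begin{equation}\label{wdvv}
T_{\alpha\alpha',\gamma,\gamma'}+T_{\alpha,\alpha',\gamma\gamma'}+\int L\,\nabla T_{\alpha,\alpha'}\,\nabla T_{\gamma,\gamma'}
\end{equation}
is symmetric in the four classes. Together with the fact that $P^0$ agrees with $\Lambda$ for $a\le3$, this determines all the numbers $N^0_{d,d^*}(i,j,l)$ recursively.

{\rm(ii)} Put $\alpha*\gamma=\alpha\gamma+L\nabla T_{\alpha,\gamma}$. For a divisor class $D$, let $M$ be the operator $D*$, and let a dot denote $\partial_D$. There is a unique series $G^+$ in the monomials $e^{dt_1+d^*t_2}u^iv^jw^l$, $i+j+2l=a>0$, whose part with $a=1$ is $-(e^{t_1}u+e^{t_2}v)/8$, and such that $G=G^+-(t_1+t_2)/8$ satisfies, for every $D$, the recursion
\begin{equation}\label{getz}
3G_{MD,MD}-4G_{M^2D,D}+G_{2M\dot MD-\dot MMD}
+\tfrac16(\tr M)_{\dot MD}+\tfrac1{24}\tr\bigl((\ddot MD)*\bigr)-\tfrac14\tr\dot M^2=0 .
\end{equation}
Define $S$, without terms of degree $a=0$, by
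\begin{equation}\label{trr}
S_{L,L}=s_{L^2}-2Ls_L+T''(Ls_{L,L}).
\end{equation}
Put $r=S-s^2$, and let $U_j$ be the coefficient of $b^j$ in $\Lambda(2\tau+bs)$. Then all the numbers $N^1_{d,d^*}(i,j,l)$ are given by
\begin{equation}\label{main}
\begin{split}
P^1(\tau)={}&G^+(t)-\tfrac12\log\det(1+T'')
+\int\Bigl(2L^2s+\tfrac{47}{24}Lr-Ls^2-\tfrac52sr-\tfrac32s^3\Bigr)\\
&-\tfrac12\sum_{j=0}^4\bigl(-\tfrac32\bigr)^{4-j}U_j .
\end{split}
\end{equation}
\end{theorem}

The case $k=0$ is due to Kontsevich [KM] for $g=0$, and to Getzler and Pandharipande [G], [P2] for $g=1$. Besides [R], rational curves with one cusp are treated in [P1], [EK], [Ko], [BCMP], and one cusp in higher genus in [V], [Fe], [GS]. Kazarian's formulae [Ka] allow several cusps, but only for a small total number of singular points. For arbitrary $d$ and $k$ the formulae above appear to be new. We do not obtain a formula in genus $g\ge2$, and we do not extend Ran's formulae for linear genera.

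Several of the ideas are borrowed. Ernstr\"om and Kennedy [EK] count plane curves through their lifts to $I$. Rational contact curves in projective space are cut out by a section of a vector bundle in [AV] and [M1]. Muratore [M2] subtracts the reducible ones, and remarks that no differential equation for the resulting potential is known. Equations (\ref{wdvv}) and (\ref{getz}) are the WDVV and Getzler relations for a twisted theory in the sense of [CG]. The use of one-parameter families in \S4 follows [R]. The removal of contracted elliptic components in \S5 is a variant of Zinger's comparison [Z], [LO], and rests on [VZ], [HL], [RSW].

\section*{\S1. Legendrians}

The threefold $I$ has a contact form $\theta\in H^0(\Omega^1_I\otimes L)$, locally $\theta=dz-p\,dx$. Its kernel $\mathcal D$ has $c(\mathcal D)=1+L+L^2$, and $c(T_I)=1+2L+2L^2+L^3$. A curve on which $\theta$ vanishes is called \emph{Legendrian}. The irreducible ones are the lifts of plane curves and the fibres of $I\to\PP^2$, and their $L$-degree is $a$. Those with $a=1$ are the fibres of the two projections, and we call them \emph{fibres}. All others have $a\ge4$.

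For a first-order Legendrian variation $\delta f$ of a map $f$, put $\nu=\theta(\delta f)$. This is a section of $f^*L$, and
\begin{equation}\label{nu}
d\nu=\delta p\,dx-\delta x\,dp .
\end{equation}
So $\nu=0$ only if $\delta f$ is generically tangent to the curve.

\begin{lemma}\label{dim}
Let $\Xi$ be the general member of an irreducible $m$-dimensional family of connected reduced Legendrian curves of degree $a$. Then $m\le a+1$. If $m\ge a$, then $m\le a+1-p_a(\Xi)$, and each singular point of $\Xi$ projects isomorphically to a singularity $A_1$, $A_2$, $A_3$ or $D_4$ in the $(x,p)$-plane.
\end{lemma}

\begin{proof}
Consider a singular point with branches of multiplicities $m_j$, and centre the coordinates there. By (\ref{nu}), $\nu$ agrees on each branch with one and the same function $c_0+c_1x+c_2p$, up to terms of order $>m_j$. Adjoin to $\OO_\Xi$, at each singular point, all functions on the normalization of order $>m_j$ on the $j$-th branch. This gives a curve $\Xi'$ with $\nu\in H^0(\Xi',L)$, so $h^0(\Xi',L)\ge m$. If $e\in\{1,2\}$ is the dimension of the span of the tangent lines at the point, then the point adds at least $\sum m_j-e$ to $p_a(\Xi')$.

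A connected reduced nondegenerate curve of degree $a$ in $\PP^n$ has $n\le a$, and has $p_a\le a-n$ if $n\ge a-1$. This is Castelnuovo's argument: a general hyperplane section spans the hyperplane, and its Hilbert function increases strictly until it reaches $a$. Apply this to the birational image of $\Xi'$ under $|L|$. We get $m\le a+1$, and $p_a(\Xi')\le1$ if $m\ge a$.

In the latter case, each singular point projects to a plane double point, or to a triple point with at least two tangents. These are the simple singularities $A_n$ and $D_n$. They are quasi-homogeneous, so by the homotopy formula $p\,dx$ is exact on them. Hence $z$ is a function of $x,p$, and the projection is an isomorphism. Simple singularities have no moduli, so the family is locally trivial at $\Xi$ and $\nu\in H^0(\Xi,L)$. The same bound now gives $p_a(\Xi)\le a+1-m\le1$, which leaves only the four types stated.
\end{proof}

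\begin{lemma}\label{smooth}
Let $\Xi$ be a connected Legendrian curve with $p_a\le1$ and singularities as in Lemma \ref{dim}. Then $H^1(\Xi,T_I)=0$, and the Hilbert scheme of $I$ is smooth of dimension $2a$ at $\Xi$. The subscheme defined by the vanishing of $\theta\in H^0(\Xi,\omega_\Xi\otimes L)$ is smooth of dimension $a+1-p_a$, and its tangent vectors are locally trivial deformations.
\end{lemma}

\begin{proof}
The bundle $T_I$ is generated by $\mathfrak{sl}_3$. If $H^1(\Xi,T_I)\neq0$, then $p_a=1$ and $T_I$ has a trivial quotient on the minimal subcurve of genus one. A nonzero element of $\mathfrak{sl}_3^*$ then annihilates the stabilizers of all points of that subcurve. So the subcurve lies in a Springer fibre, which is at most a union of two fibres. This is absurd, and the first two claims follow.

There are $a-1+p_a$ equations. It is enough to prove local triviality, for then $\nu$ embeds the tangent space in $H^0(\Xi,L)$, of dimension $a+1-p_a$. Let $\phi=\phi_0+\epsilon\phi_1$ define the $(x,p)$-projection of a first-order deformation near a singular point, and write $z$ as a function of $x,p$. The equation $\theta=0$ says that $\xi\phi\in(\phi)$, where $\xi=\xi_0+\epsilon\xi_1$ is the vector field dual to $dz-p\,dx$. It has nonzero divergence.

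Now $\xi_0$ is tangent to $\phi_0=0$. So $\xi_0=\rho E+\rho'H$, where $E$ is the Euler field and $H$ the Hamiltonian field of $\phi_0$. The divergence shows that $\rho$ is a unit. The coefficient of $\epsilon$ then gives $(E-\deg\phi_0)\phi_1=0$ in the Tjurina algebra. All weights of that algebra are less than $\deg\phi_0$, so $\phi_1=0$ in it.
\end{proof}

Consider a deformation $y_1y_2=\epsilon$ of a node of the source, and let $e_1,e_2$ be the derivatives of $f$ along the two branches. Expanding $x$ and $p$ in $y_1,y_2$, we find that the residue of $f^*\theta$ on the vanishing cycle is
\begin{equation}\label{res}
\pm\,\epsilon\bigl(d\theta(e_1,e_2)+O(\epsilon)\bigr).
\end{equation}
So \emph{a node with transverse branches persists in every Legendrian deformation}.

Call a connected nodal Legendrian curve with $p_a=0$ a \emph{tree}. Trees form a smooth family of dimension $a+1$. Apply Lemma \ref{dim} to the supports of cycles. Outside a set of dimension $<a$, a connected Legendrian cycle of degree $a$ is then a tree, or belongs to one of the following smooth families of dimension $a$:
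\begin{itemize}
\item[(E)] a smooth elliptic curve;
\item[(N)] a loop of $m\ge1$ rational curves, with nodes;
\item[(A)] a rational curve with a point $A_2$;
\item[(B)] two rational curves, simply tangent at a point;
\item[(C)] three rational curves through a point, with distinct tangents;
\item[(W)] a fibre counted twice.
\end{itemize}
In each case any number of trees may be attached, transversally and at distinct smooth points. We call these cycles \emph{special}.

To impose a class $\gamma$ on a family of maps $f$, with projection $\pi$, means to multiply by $\pi_*f^*\gamma$. For $\gamma=h^2,\check h^2,[pt]$ this is the condition of meeting a general fibre or a general point. It has codimension $1,1,2$ respectively, and depends only on the image cycle. By Kleiman's transversality theorem, conditions of total codimension $a+1$ are met only by trees. Conditions of total codimension $a$ are met only by trees and by finitely many special cycles. All these intersections are transverse, and a condition met by a double fibre counts twice.

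Since $PGL_3$ is transitive on $I$, the fibre products over $I$ that attach one curve to another are transverse. The Legendre transform is the usual sum over trees. So \emph{$T$ is the generating function of trees}, and $s$ is the class they sweep out. Likewise, if a series in $\tau$ counts special cycles of some type with no trees attached, then the substitution $\tau=t+s$ counts them with trees attached. Degenerate attachments do not contribute, because their cycles are not on the list.

\section*{\S2. Rationals}

For $\beta=(d,d^*)\ne0$, the sheaf $E=\pi_*(\omega_\pi\otimes f^*L)$ on $\Mb_g(I,\beta)$ is a vector bundle of rank $a+g-1$. The form $\theta$ gives a section of $E$, which vanishes exactly on the Legendrian maps. The stack $\Mb_0(I,\beta)$ is smooth of dimension $2a$. By Lemma \ref{smooth}, the zero scheme $Z_0$ of $\theta$ in it is smooth of dimension $a+1$ at each tree. So $T$ is the generating function of the integrals of $\ct(E)$ over $\Mb_0(I,\beta)$.

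Normalizing a node changes $R\pi_*(\omega_\pi\otimes L)$ by the fibre of $L$ at the node. Give $L$ an equivariant parameter $\hbar$. The equivariant Euler classes of these complexes then define a cohomological field theory with pairing $\int\alpha\gamma/(L+\hbar)$; see [CG]. Its product is
\[
\alpha*\gamma=\alpha\gamma+(L+\hbar)\nabla T_{\alpha,\gamma},
\]
where $T$ now depends polynomially on $\hbar$ in each coefficient. By WDVV, the pairing of $\alpha*\alpha'$ with $\gamma*\gamma'$ is symmetric. Subtract the symmetric term $\int\alpha\alpha'\gamma\gamma'/(L+\hbar)$ and put $\hbar=0$. This gives (\ref{wdvv}).

The recursion is that of [KM]. Take $\alpha'=D$ to be a divisor. Then (\ref{wdvv}) expresses $T_{\alpha D,\gamma,\gamma'}-T_{\alpha,\gamma,D\gamma'}$ by numbers with smaller $a$ or with fewer conditions. Divisors generate $H^*(I)$, so everything reduces to numbers with at most two conditions. These have $a+1\le4$, and are determined by $\Lambda$. This proves (i).

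For instance, (\ref{wdvv}) contains the analogue of Kontsevich's equation
\[
T_{uuu}=\int L\bigl((\nabla T_{t_1u})^2-\nabla T_{t_1t_1}\nabla T_{uu}\bigr).
\]
It gives $66$ trees of type $(3,3)$ through 7 points. Of these, $2\binom72=42$ consist of a conic and a line joined by a fibre, which leaves the classical $24$ cuspidal cubics. Types $(4,4)$ and $(4,3)$ give $10152$ and $8410$ trees. They leave $2052$ rational quartics with two cusps, and $400$ with three.

We record two further consequences of the splitting of $E$. Let $\psi=c_1(\omega_\pi)$ on the universal curve $\Mb_{0,1}(I,\beta)$. By [P1],
\[
a^2\psi=\pi_*L^2-2aL+\sum a_2^2\Delta,
\]
where $\Delta$ runs over the boundary divisors and $a_2$ is the degree of the unmarked side. Hence the series $S$ of (\ref{trr}) is the generating function of $f_*(\psi\,\ct(E))$. Also, the total boundary $\delta$ of $\Mb_0(I,\beta)$, multiplied by $\ct(E)$, has generating function $\frac12\int Ls^2$.

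\section*{\S3. Double fibres}

Let $\Xi=2F+C_1+\dots+C_n$ be of type (W), the $C_i$ being trees. By duality we may assume that $F$ is the fibre over $o\in\PP^2$. The projections of the $C_i$ are smooth at $o$, with pairwise independent tangent vectors $e_i$.

A \emph{model} of $\Xi$ of genus $g\le1$ is a map $f\colon C_0\cup C_1\cup\dots\cup C_n\to I$ with image cycle $\Xi$ and the following properties. The curve $C_0$ is connected, reduced and Gorenstein, maps onto $F$ with degree 2, and has $\omega_{C_0}\cong f^*\OO_F(g-1)$. Each $C_i$ is attached to $C_0$ at a node $q_i$. Each contracted component contains some $q_i$. The genus zero stable maps with cycle $\Xi$ are exactly its models of genus zero.

The Stein factorization of $C_0\to F$ is a double cover $y^2=Q$, with $Q\ne0$ of degree $2g+2$. The contracted components lie over distinct multiple roots of $Q$. Call a deformation of $f$ \emph{split} if the nodes $q_i$ persist and $C_0$ remains contracted by the projection to $\PP^2$.

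\begin{lemma}\label{split}
Every deformation of a model over an Artin ring with $\theta=0$ is split, except possibly when $g=0$ and either $C_0$ has a contracted component, or both branch points of $C_0\to F$ are images of points $q_i$.
\end{lemma}

\begin{proof}
By induction we may assume that the deformation is split modulo $\epsilon$, where $\epsilon$ is killed by the maximal ideal. Let $\epsilon\kappa_i$ be the smoothing parameter of $q_i$. On $C_0$, the projection to $\PP^2$ is a constant plus $\epsilon Y$. Here $Y\in H^0(\OO_{C_0}(\sum q_i))\otimes T_o\PP^2$ has polar part $\kappa_ie_i$ at $q_i$. The equation $\theta=0$ says that $dY$ points in the direction given by $f\colon C_0\to F=\PP(T_o\PP^2)$. We must show that $Y$ is constant.

Suppose that $Y$ is nonconstant on a component $K$ dominating $F$. Then $Y(K)$ is not a line, and it is transverse to the line at infinity. So $\deg(K\to F)\le2$ is a multiple of the class of $Y(K)$. Therefore $Y$ maps $K$ isomorphically to a conic, and its two poles are the ramification points of $K\to F$. On a contracted component $Y$ has at most one pole, and its image is a point or a line in the corresponding direction $e_i$. This settles $g=0$.

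Let $g=1$. Then $\omega_{C_0}$ is trivial, and the residue theorem gives a linear relation among the $\kappa_ie_i$ with no zero coefficient. So a nonconstant $Y$ has at least three poles. There are at most two contracted components, so there is a conic $K$, with poles over two simple roots of $Q$. The third pole lies on a contracted component over the remaining double root, and this component meets $K$ in two points. Its image is a line through two points of the conic, and is tangent to the conic at both. This is impossible.
\end{proof}

In a family of models of $\Xi$ we have $\omega_{C_0}=H\otimes f^*\OO(g-1)$, with $H$ a line bundle on the base. By duality $f_*\OO_{C_0}=\OO\oplus H^{-1}(-g-1)$, so $Q$ is a nowhere zero section of $H^2\otimes H^0(\OO_F(2g+2))$. Put $\eta=c_1(H)$. Over a general $Q$ there are $2^n$ choices of the $q_i$, up to the covering involution. Hence on the family of all models
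\begin{equation}\label{eta}
\eta^{2g+3}=0,\qquad \int\eta^{2g+2}=2^{n-2g-3}.
\end{equation}

Compare the deformation theory of all Legendrian maps with that of the split ones. The former has the additional parameters $T_{q_i}C_0\otimes T_{q_i}C_i$, and the additional equations
\[
H^1(\OO_{C_0})\otimes T_o\PP^2\ \oplus\ H^0\bigl(\omega_{C_0}(\textstyle\sum q_i)\otimes L\bigr).
\]
With $\Xi$ fixed, $T_{q_i}C_0\cong H^{-1}$ and $H^1(\OO_{C_0})\cong(H^{-1})^{\oplus g}$. The last summand is an extension of a trivial bundle by $H^{\oplus(g+1)}$. So the class (equations) $-$ (parameters) has total Chern class
\begin{equation}\label{excess}
\frac{(1-\eta)^{2g}(1+\eta)^{g+1}}{(1-\eta)^n}.
\end{equation}

The cycles of type (W) with $n$ trees are counted by the coefficient $W_n$ of $b^n$ in $\Lambda(2t+bs)$. As a series in $\tau$, $U_j$ counts those with $j$ irreducible curves attached. Since $2\tau+bs=2t+(2+b)s$, we have
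\begin{equation}\label{UW}
U_j=\sum_n\binom nj2^{n-j}W_n .
\end{equation}
Let $\Sigma_j$ be the coefficient of $b^j$ in $(\nabla\Lambda)(2\tau+bs)$, that is, the class swept out by $F$ in the configurations counted by $U_j$. Then $\int L\Sigma_j=U_j$ and $\int s\Sigma_j=(j+1)U_{j+1}$.

\section*{\S4. Singular lifts}

We now count the special cycles of types (N), (A), (B), (C). Let $\N_m,\A,\B,\C$ be their generating functions in $\tau$, with no trees attached; in $\N_m$ the loop has $m$ components. Write $P=P^0(\tau)$.

Take the closure in $\Mb_0(I,\beta)$ of the family of irreducible rational Legendrian curves. Let $s'$ be the generating function of $f_*\psi$ on its universal curve. Cut the closure by conditions of codimension $a$ and normalize. This gives a complete orbifold curve $B$, with a family $\pi\colon X\to B$ and a map $f\colon X\to I$.

\begin{lemma}\label{local}
The surface $X$ is smooth. The members of $B$ other than immersed smooth curves are the following, and each occurs once. Here $\epsilon$ is a coordinate on $B$, and the first three descriptions hold up to terms of higher weight.
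\begin{itemize}
\item[(A)] $(x,p)=(y^2,\,y^3+\epsilon y)$.
\item[(B)] $(x,p)=(y_1+y_2,\,y_1^2-y_2^2)$, where $y_1y_2=\epsilon$.
\item[(C)] The normalization of $x^3+p^3=\epsilon xp$. The special fibre has a contracted component $K$, with three nodes and $K^2=-3$.
\item[(W$_2$)] The cycle $2F+C_1+C_2$. In analytic coordinates on $\PP^2$ or $\check\PP^2$, the family is the lift of $x_1x_2=\epsilon^2$. The special fibre has two nodes and an automorphism of order $2$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{res}), no member has a node with transverse branches. This excludes reducible trees, reducible loops, and attached trees in types (N), (A), (B), (C).

A map with a marked ramification point is the same as a map from a cuspidal curve. A map with tangent branches at a node is the same as a map from a tacnodal curve. By Lemma \ref{smooth}, the schemes of such Legendrian maps are smooth of dimension $a$, so their defining equations are independent. In case (A), this says that $\partial_yx,\partial_yp$ are coordinates on $X$, which gives the stated form. In case (B), it says that $\epsilon$ and $d\theta(e_1,e_2)$ are coordinates transverse to the stratum, once the equations other than (\ref{res}) have been solved. So $Z_0$ has two smooth branches, and ours has the coordinate $\epsilon$. Subtracting multiples of $x$, $x^2$ and $\epsilon$ from $p$, and rescaling, gives the stated form.

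In case (C), the stratum is smooth by homogeneity, and the three smoothing parameters $\epsilon_i$ are transverse coordinates. Let the nodes be at $y=y_i$ on $K$. There $(x,p)=\sum\epsilon_je_j/(y-y_j)$ to first order. The remaining equations are the residues
\[
\epsilon_i\sum_{j\ne i}\epsilon_j\,d\theta(e_i,e_j)/(y_i-y_j)^2+\cdots,
\]
whose sum is zero. Their leading terms are two conics meeting in four distinct points. Three of these are the coordinate points, which give trees. The fourth gives one smooth branch, on which each $\epsilon_i$ is a coordinate. The folium $x^3+p^3=xp$ has zero residues, by its symmetry of order 3, so it is this fourth solution.

In case (W), the model must be one of the exceptions in Lemma \ref{split}, and no $q_i$ may be a node with transverse branches. If there were a contracted component, we would have $n=1$. The plane curves would then converge near $o$ to a smooth reduced branch, and their lifts could not acquire a fibre. So $n=2$, and $C_0\to F$ is ramified at $q_1,q_2$.

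Let $b_i$ be the derivative of $C_0\to F$ at $q_i$. Then $b_1,b_2,\epsilon_1,\epsilon_2$ are transverse coordinates, and three equations remain. Two are the residues $\epsilon_i(b_i+O(\epsilon_1,\epsilon_2))$. The third vanishes for $\epsilon_1=\epsilon_2=0$, and by the proof of Lemma \ref{split} the kernel of its linear part is a conic $Y$, for which $\epsilon_1\epsilon_2\ne0$. So besides the split locus there is one smooth branch, on which $\epsilon_1$ and $\epsilon_2$ are coordinates. The rescaled plane curves tend to that conic, and the Morse lemma gives the stated form.
\end{proof}

Let $\sigma_1,\sigma_2$ be the gradients of the two terms of $\Lambda(\tau)$. Each $\sigma_i$ is pulled back from a plane, and $\sigma_1^2+\sigma_2^2=\Sigma_0$. Two fibres of the same family meet only if they coincide. Removing such pairs from the intersections below, we get
\begin{equation}\label{BC}
2\B=\int(Ls^2+2ss')+3U_0,\qquad 6\C=\int s^3-3U_1 .
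\end{equation}
For the first formula, consider the one-parameter family $\Gamma$ of ordered pairs of distinct curves with a common point. On $\Gamma$, the expression $d\theta(e_1,e_2)$ is a section of a line bundle of class $\psi_1+\psi_2+L$. It vanishes simply at the tangent pairs and nowhere else. Coincident fibres contribute $(-2-2+1)U_0$ to the integral. In the second formula, triples containing two coincident fibres contribute $3\int s\Sigma_0$.

\subsection*{Cusps and double points}
The number of nodes of fibres of $X$ is $\delta=\B+3\C+U_2$, and $\psi^2=-\delta$ on $X$. Put $\mathsf K=\int(L^2s+Ls')$, the generating function of $L^2+L\psi$ on $X$.

The derivative $df$ is a section of $\omega_\pi\otimes f^*\mathcal D$, and $c_2$ of this bundle is $\mathsf K-\delta$. For the map $X\to I\times B$, the virtual normal bundle has $c_2=2\mathsf K-2\delta$, and the image has self-intersection $\tr P''$. So the double point class [F, \S9.3] has degree $\tr P''-2(\mathsf K-\delta)$. The local contributions to these two classes are as follows.
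\[
\begin{array}{l|ccccc}
&\mathrm N_1&\mathrm A&\mathrm B&\mathrm C&\mathrm W_2\\ \hline
\text{zeros of }df&0&1&2&5&2\\
\text{ordered double points}&2&4&2&2&0
\end{array}
\]

The first column follows from Lemma \ref{smooth}.

In (A), $df=(2y,3y^2+\epsilon)$ and $z=\frac25y^5+\frac23\epsilon y^3$. The divided differences give $y'=-y$, $\epsilon=-y^2$ and $y^4=0$.

In (B), $df=(y_1-y_2,\,2y_1^2+2y_2^2)$ and $z=\frac13(y_1^3-y_2^3)-\epsilon(y_1-y_2)$. The divided differences give $y_2=-y_1$ and $y_1^2=0$. In both cases the leading terms have an isolated zero, so terms of higher weight do not matter.

In (C), the folium is immersed. So $df$ vanishes simply along $K$ and has no residual zero. This contributes $2\psi\cdot K-K^2=5$. The loop of the folium has nonzero area, so the leading terms of the map are injective off $K$. By conservation of number we may replace the map by its leading terms. Then $\epsilon,x,p$ are three of the four linear coordinates on the cone over the twisted cubic, and $z$ has weight 2. Add to $z$ a small multiple of the fourth coordinate. One transverse double point appears on the double line, where the difference of the two values of $z$ becomes $c\epsilon^2+c'\epsilon$ with $cc'\ne0$. Near $K$ the map becomes the resolution of the cubic cone. That contributes nothing, because for the cubic cone in $\PP^4$ the double point formula reads $9-9=0$.

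In (W$_2$), the analytic type is fixed, so we may compute on a pencil of conics. It has three such members, and $L^2=9$, $L\psi=0$, $\delta=3$, $\tr P''=12$.

The table gives
\begin{equation}\label{AN}
\A=\mathsf K-3\B-8\C-3U_2,\qquad
\tr P''=2\N_1+6\A+6\B+12\C+4U_2 .
\end{equation}

\subsection*{Loops}
For $m\ge2$, $\tr(P'')^m$ is the intersection number for cyclic sequences of $m$ two-pointed curves, each meeting the next. A loop of length $m$ gives $2m$ solutions, which are simple by Lemma \ref{smooth}. Terms with two adjacent fibres of the same family vanish. Indeed, if $\rho_i$ is the corresponding projection, the operator involved is the square of $\gamma\mapsto\sigma_i\rho_i^*\rho_{i*}\gamma$, which is zero. By the list in \S1 and Lemma \ref{local}, the other solutions are these.

For $m=2$ there is the curve $\Gamma$, where the two meeting points coincide. Its excess class is $c_1(T_I)+\psi_1+\psi_2$, of degree
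\[
\int(2Ls^2+2ss')+2U_0=\int Ls^2+2\B-U_0 .
\]
Near an ordered tangent pair, the two branches may be taken to be $p=0$ and $p=x^2+\epsilon x$, to leading order. The equations residual to $\Gamma$ are $x+\epsilon=x(x/3+\epsilon/2)=0$, of multiplicity 2. Finally, one curve may be of type (W$_2$), while the other meets $F$ and so meets $C_0$ twice. If $\epsilon'$ is the displacement of the second curve from $o$, the two meeting conditions are $\epsilon'=\pm c\epsilon+\cdots$ with $c\ne0$, which are transverse. A cycle counted by $U_3$ gives $3\cdot2\cdot2\cdot\frac12=6$ such solutions. The factors are the choice of second curve, the order of the curves, the order of the points, and the automorphism.

For $m=3$, a triple point gives six solutions. Each has multiplicity 2. Indeed, after two equations have been solved, the last says that the triangle formed by the three branches in the $(x,p)$-plane has area zero, and this area vanishes to second order.

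For $m=4$, a cycle counted by $U_2$ gives the four rotations of $(F,C_1,F,C_2)$. They are simple, since the two plane curves are transverse.

For $m\ge5$ there are no other solutions. Thus
\begin{gather*}
\tr(P'')^2=4\N_2+\int Ls^2+6\B-U_0+6U_3,\qquad \tr(P'')^3=6\N_3+12\C,\\
\tr(P'')^4=8\N_4+4U_2,\qquad \tr(P'')^m=2m\N_m\quad(m\ge5).
\end{gather*}
Since $1+T''=(1-P'')^{-1}$, we have $\sum\frac1{2m}\tr(P'')^m=\frac12\log\det(1+T'')$. Together with (\ref{AN}), this gives the following for $\mathsf S=\sum\N_m+\A+\B+\C$:
\begin{equation}\label{S1}
\mathsf S=\tfrac12\log\det(1+T'')-2\mathsf K-\tfrac14\int Ls^2+\tfrac52\B+9\C+\tfrac14U_0+\tfrac72U_2-\tfrac32U_3 .
\end{equation}

\subsection*{Eliminating $s'$}
Up to cycles whose images move in dimension $<a$, the class $\ct(E)$ is the sum of the closure of the trees and a class supported over (W).

On a component of a tree, $\omega_\pi$ is the canonical bundle of that component twisted by the nodes. So the trees contribute $s'+s^2-\Sigma_0$ to $S$. The last term removes the pairs of coincident fibres from $s^2$. Such pairs contribute nothing to $s'$, since only their point of attachment moves.

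Over a general cycle of type (W), the models form a smooth surface, and the exceptions in Lemma \ref{split} are finite in number. By (\ref{excess}), the class supported there is $(n+1)\eta$. On $C_0$ we have $\psi=\eta-L+\sum q_i$, and the trees $C_i$ are constant. By (\ref{eta}), $f_*\psi$ is therefore $2(n+1)2^{n-3}[F]$. Summing over $n$ as in (\ref{UW}), we get $\frac14\Sigma_0+\frac12\Sigma_1$. Hence
\[
r=s'-\tfrac34\Sigma_0+\tfrac12\Sigma_1 .
\]
So $\int Ls'=\int Lr+\frac34U_0-\frac12U_1$ and $\int ss'=\int sr+\frac34U_1-U_2$. With (\ref{BC}), formula (\ref{S1}) becomes
\begin{equation}\label{S2}
\begin{split}
\mathsf S={}&\tfrac12\log\det(1+T'')+\int\bigl(-2L^2s-2Lr+Ls^2+\tfrac52sr+\tfrac32s^3\bigr)\\
&+\tfrac52U_0-\tfrac{13}8U_1+U_2-\tfrac32U_3 .
\end{split}
\end{equation}

\section*{\S5. Elliptics}

We now \emph{define} $G^+$ as the generating function of the integrals of $\ct(E)$ over $[\Mb_1(I,\beta)]^\vir$. We first prove (\ref{main}), and then the recursion.

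We recall the following from [HL] and [RSW, \S\S3--4]. Start with the stack of stable weighted nodal curves of genus one and total weight $a$. Let $\Theta_m$ be the closure of the locus where a smooth elliptic component of weight zero meets $m$ rational components. Blow up the proper transforms of $\Theta_2,\Theta_3,\dots$ in turn. The result is a smooth stack $\mathfrak M$, with a divisor $\Theta=\sum_{m\ge1}\Theta_m$, whose local equation and class we denote by $\zeta$.

A partial destabilization of the universal curve has a contraction $\rho$ onto a flat family $\bar\pi\colon\bar C\to\mathfrak M$ of Gorenstein curves of genus one. Over $\Theta$, it replaces a genus one subcurve of weight zero by an elliptic singularity. At that point, the derivatives of any function along the branches satisfy a fixed linear relation with no zero coefficient. The \emph{core} of $\bar C$, its minimal subcurve of genus one, has positive weight and trivial dualizing sheaf. If $\EE$ is the Hodge bundle, then $R^1\rho_*\OO=\EE^*|_\Theta$. So $\bar\pi_*\omega_{\bar C}$ has class $\bar\lambda=\lambda+\zeta$, where $\lambda=c_1(\EE)$.

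Let $\mathcal M$ be the pullback of $\Mb_1(I,\beta)$ to $\mathfrak M$, with weights given by $L$. Its virtual class pushes forward to the usual one [C]. Let $R\subset\mathcal M$ be the closed substack where the map factors through $\bar C$. On $R$ put $\bar E=\bar\pi_*(\omega_{\bar C}\otimes L)$, a bundle of rank $a$, again with a section $\theta$.

\begin{lemma}\label{ghost}
The stack $R$ has a virtual class whose virtual tangent bundle has the Chern classes of $T_{\mathfrak M}+R\bar\pi_*f^*T_I$. The generating function of the integrals of $\ct(\bar E)$ over it is $G^+-\frac1{24}\int Lr$.
\end{lemma}

\begin{proof}
We first find local equations over $\Theta$. Embed $I$ in $\PP^7$ by $L$. A map to $\PP^7$ is given by a general hyperplane section $\Delta$ of the source and seven sections of $\OO(\Delta)$. Locally
\[
R\pi_*\OO(\Delta)=\bar\pi_*\OO(\Delta)\oplus[\OO\xrightarrow{\zeta}\OO].
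\]
So the space of maps to $\PP^7$ has equations $\zeta\phi_1=\dots=\zeta\phi_7=0$ in a space smooth over $\mathfrak M$, as in [HL], and factorization through $\bar C$ means $\phi=0$.

The obstruction space for $I$ is $\EE^*\otimes T_I$, taken at the image of the contracted subcurve. It injects into the one for $\PP^7$. Let $\chi=(\chi_1,\chi_2,\chi_3)$ be minimal local equations for $\mathcal M$ over $\mathfrak M$. By functoriality of obstruction theories, $\zeta\phi=A\chi$ for a matrix $A$ of rank 3. Hence $\chi=\zeta\phi'$ and $\phi=A\phi'$. So $\mathcal M_\Theta$ is smooth over $\Theta$, and $R=\{\phi'=0\}$ is residual to $\mathcal M_\Theta$ in $\mathcal M$.

Globally, $\mathcal M$ is the zero scheme of a section of a bundle $V$ on a Deligne--Mumford stack smooth over $\mathfrak M$. To see this, write $I$ as a GIT quotient of a vector space, and resolve $R\pi_*$ of the associated bundle over the stack of principal bundles. Blow up the ambient stack along $\mathcal M_\Theta$. By the local equations, the residual section of $V(-\zeta)$ has zero scheme $R$. Define $[R]^\vir$ as its localized top Chern class.

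Put $\mathcal Q=\EE^*\otimes T_I$ on $\mathcal M_\Theta$. The blow-up changes the virtual tangent bundle by $\mathcal Q|_{\zeta=0}$. By the Leray sequence for $\rho$, this is also the difference $R\bar\pi_*f^*T_I-R\pi_*f^*T_I$, which proves the first claim. The residual intersection formula [F, \S9.2] gives
\[
[\mathcal M]^\vir-[R]^\vir=\frac{c_3(\mathcal Q)-c_3(\mathcal Q(-\zeta))}{\zeta}\,[\mathcal M_\Theta],
\qquad \zeta\,[R]^\vir=c_3(\mathcal Q(-\zeta))\,[\mathcal M_\Theta].
\]
On $\mathcal M_\Theta$, the bundle $E$ contains $\EE\otimes L$; call the quotient $E_0$. The Leray sequence also gives $\ct(\bar E)=\ct(E)+\zeta\,\ct(E_0)$ on $R$. Put
\[
q(y)=(L+y)(L^3-2L^2y+2Ly^2-y^3)=-L^3y+Ly^3-y^4 .
\]
Since $\lambda^2=0$, the difference $\ct(E)[\mathcal M]^\vir-\ct(\bar E)[R]^\vir$ equals
\begin{equation}\label{diff}
\ct(E_0)\,\frac{q(\lambda)-q(\bar\lambda)}{\zeta}\,[\mathcal M_\Theta]
=\ct(E_0)\bigl(L^3+(\bar\lambda^2-L\bar\lambda)(\bar\lambda+\lambda)\bigr)[\mathcal M_\Theta].
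\end{equation}

The part of $\mathcal M_\Theta$ over $\Theta_m$ maps to the space of $m$ pointed genus zero maps through a common point. This space has dimension $2a-2m+3$. The class $\ct(E_0)$ is pulled back from it: it is $L^{m-1}$ times the top Chern classes of the $m$ bundles $E$. Together with the conditions it has codimension $2a-1$, leaving a cycle of dimension $4-2m$. So $m\ge3$ contributes nothing.

For $m=2$ we have a zero-cycle, and may compute over a general pair of tails. There $L=0$. Moreover $H^1(\OO_{\bar C})$ is generated by the tangent lines at two fixed points, one on each tail. A line bundle generated by two sections has square zero, so $\bar\lambda^2=0$ and (\ref{diff}) vanishes.

For $m=1$ the space is a modification of $\Mb_{1,1}\times\Mb_{0,1}(I,\beta)$. The normal bundle of $\Theta_1$ has class $-\lambda-\psi$, so $\bar\lambda=-\psi+\zeta'$. Here $\zeta'$ is the exceptional divisor over the locus in $\Mb_{0,1}(I,\beta)$ where the marked point lies on a contracted component. In codimension two this is the locus $J$ of nodes of the universal curve. So $\zeta'$ pushes forward to $0$, and $\zeta'^2$ to $-[J]$. Only the terms containing $\lambda$ survive, and they give $\frac1{24}(\psi^2-[J]+L\psi)\,\ct(E)$. Finally $\pi_*\psi^2=-\delta$ and $\pi_*[J]=\delta$. By the end of \S2, the total is $\frac1{24}\int(LS-Ls^2)=\frac1{24}\int Lr$.
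\end{proof}

We now evaluate the same integrals on the zero scheme $Z$ of $\theta$ in $R$.

Suppose first that the cycle $\Xi$ of a point of $Z$ is reduced. If the core is smooth, or is a loop, then $\Xi$ is of type (E) or (N). Otherwise the core has an elliptic singularity. The linear relation there shows that $\Xi$ is of type (A), (B) or (C), and that the noncontracted branches account for all the branches of $\Xi$ at its special point. A contracted component would lead to a further branch, so there is none. In particular $\Xi$ is not a tree, and in every case $\bar C\to\Xi$ is an isomorphism.

By Lemma \ref{smooth}, near such points $R$ is smooth over $\mathfrak M$ and has dimension $2a$. It maps properly and birationally onto a neighbourhood of $\Xi$ in the Hilbert scheme. The bundle $\bar E$ and its section are pulled back from there, and on the Hilbert scheme the section is transverse. So each reduced special cycle counts once, and together they contribute $P^1(\tau)+\mathsf S$.

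Suppose next that $\Xi$ is of type (W). We claim that $\bar C\to I$ is a model. The core cannot be a loop through a tree $C_i$. Nor can a component of $C_i$ be a branch of an elliptic singularity. Away from $F$ this follows from the linear relation, and on $F$ from the same relation after projecting to $\PP^2$. So the core maps to $F$. Its degree is 2, since a nef line bundle of degree one on it has only one section. The $C_i$ meet $F$ at distinct points, so by stability the core is the whole of $C_0$, and each contracted component contains some $q_i$. This proves the claim.

By Lemma \ref{split}, $Z$ coincides here, as a stack, with the split locus. Its fibre over $\Xi$ therefore carries two perfect obstruction theories, of virtual dimensions 0 and 4, which differ by the class in (\ref{excess}). We use Siebert's formula [S]. It says that a virtual class is the part in the virtual dimension of $c(T^\vir)^{-1}\cap c_F$, where $c_F$ is Fulton's class of the underlying stack. This product has no terms below the virtual dimension. Indeed it equals $c(V)\cap s(\mathcal C)$ for the normal cone $\mathcal C$ in the obstruction bundle $V$, and the projective bundle formula applies.

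Since $\eta^5=0$, the multiplicity of $\Xi$ is obtained by integrating the degree 4 part of (\ref{excess}) over the four-dimensional virtual class. Over a general $Q$ the curve $C_0$ is smooth and this class is the fundamental class, so (\ref{eta}) applies. The multiplicity is
\[
2^{n-5}\Bigl[\binom{n+3}4-2\binom{n+1}2+1\Bigr]
=2^{n-5}\Bigl[1-n+\binom n2+3\binom n3+\binom n4\Bigr].
\]
By (\ref{UW}) and Lemma \ref{ghost}, we conclude that
\[
G^+-\tfrac1{24}\int Lr=P^1(\tau)+\mathsf S+\tfrac1{32}U_0-\tfrac1{16}U_1+\tfrac18U_2+\tfrac34U_3+\tfrac12U_4 .
\]
Substituting (\ref{S2}) gives (\ref{main}).

It remains to identify $G^+$. For $a=1$ the last identity reads $G^+=\frac1{24}\int Ls'$. A pencil of lines has $L\psi=-3$, which gives the stated initial terms.

Apply Getzler's relation [G], in the form given in [Li, \S3], to the field theory of \S2, with all four insertions equal to $D$. This is (\ref{getz}), except that the degree zero part of the genus one potential is
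\[
\frac1{24}\int t\Bigl(\frac{c_3(T_I)}{L+\hbar}-c_2(T_I)\Bigr).
\]
That part is linear in $t$. It enters only through its derivative along $2M\dot MD-\dot MMD$, a vector of the form $(L+\hbar)\gamma$. At $\hbar=0$ this derivative is $-\frac1{24}\int L^3\gamma$, which is the derivative of $-(t_1+t_2)/8$ along $L\gamma$. So (\ref{getz}) holds.

Finally, the part of $G$ of type $(d,d^*)$ enters the same part of (\ref{getz}) only through $3G_{D^2,D^2}-4G_{D^3,D}$. Take $D=h+b\check h$ and compare coefficients of $b$. The terms of smaller degree then determine
\[
G_{uu},\qquad G_{vv},\qquad G_{uv}-dG_w,\qquad G_{uv}-d^*G_w,\qquad 5G_{uv}-2aG_w ,
\]
and hence also $G_{uv}$ and $G_w$. For $a\ge2$ every monomial is divisible by $u^2$, $uv$, $v^2$ or $w$. This proves uniqueness, and completes the proof of (ii).

For instance, in types $(2,1)$, $(2,2)$, $(2,3)$ the recursion gives $-\frac34$, $-\frac78$, $-\frac14$ as the coefficient of $u^a/a!$ in $G$. The other terms of (\ref{main}) cancel these, as they must, there being no elliptic conics.

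\end{document}
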